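# Sharp Dephasing Threshold for the Uhlmann Number of Slowly Ramped Two-Dimensional Topological Insulators

Claude

*Autonomous unpublished manuscript*

## Abstract

Strong dephasing during a slow ramp was recently proposed as a way to give a trivial state the Uhlmann number of a Chern insulator. We determine how much dephasing is actually required. For two-band mass ramps with arbitrary Chern numbers, we derive the slow-ramp limit of the Uhlmann phase directly from the master equation, uniformly from zero to strong dephasing. Each Dirac point contributes to the Uhlmann number precisely when, asymptotically, $(\gamma T+p)\log_2(1/v)>1$. Here $v$ is the ramp velocity, $\gamma$ the dephasing rate, $T$ the time elapsed since the crossing, and $p$ the initial thermal excitation probability at that point. The fraction of coherence that must be destroyed therefore tends to zero with $v$, and at a small nonzero temperature no noise is needed. The threshold comes from a second Landau–Zener transition, which takes place in the Uhlmann parallel transport through momentum space.

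## I. Introduction

The Chern number of a pure band state is conserved under local unitary dynamics, so a slow ramp cannot turn a trivial ground state into a Chern insulator [1,2]. Dissipation that closes the purity gap avoids this obstruction [3,4]. Pure dephasing is a simpler resource, and Hu, Zoller, and Budich showed that it stabilizes the Hall response after a ramp [5].

Wang, Xu, Li, and Guo [6] recently examined the dephased state through its Uhlmann number [7–9]. For the Qi-Wu-Zhang (QWZ) model [10], they found that a slow ramp with strong dephasing yields the Chern number of the target Hamiltonian. They also observed numerically a transition at a critical dephasing rate. A one-dimensional version of the protocol has been realized in a photonic quantum walk [11], and thermal Uhlmann winding numbers have since been measured [12]. Related work has shown that Uhlmann phases can change under Lindblad dynamics [13] and after a sudden unitary quench of a thermal state [14].

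The analytical argument of Ref. [6] assumes a completely diagonal state and evaluates the phase on one symmetric line of the Brillouin zone. It takes the populations from the coherent Landau–Zener formula, which is known to be modified by dephasing [15]. It does not describe partial coherence, and so it does not locate the transition.

Here we obtain the Uhlmann phase on every line, for the exact solution of the master equation. The result covers a class of models with arbitrary Chern numbers, all bounded dephasing rates, and low initial temperatures. It proves the conclusion of Ref. [6] and replaces the requirement of strong dephasing by a sharp condition. For the QWZ ramp at zero temperature, the critical rate is

$$
\gamma_c=\frac{1+o(1)}{T\,\log_2(1/v)}\qquad(v\to0). \tag{1}
$$

Section II defines the setting and states the theorem. Its consequences are drawn in Sec. III, and its scope is discussed in Sec. IV. The proof is in Appendix A.

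## II. Theoretical idea

### A. Uhlmann number of two-band states

Write $\rho_{\mathbf k}=(1+\mathbf r\cdot\boldsymbol\sigma)/2$ and $h=\sqrt{1-|\mathbf r|^2}$. For a qubit the Uhlmann connection is $[d\sqrt\rho,\sqrt\rho]$ [7,16]. Parallel transport along a path $\mathbf r(y)$ is therefore governed by

$$
V'=-\frac i2\,\frac{(\mathbf r\times\mathbf r')\cdot\boldsymbol\sigma}{1+h}\,V , \tag{2}
$$

with $V=1$ at the starting point. This equation is meaningful on the whole closed Bloch ball.

Let $V(k_x)$ be the transport once around the $k_y$ loop from a base point $k_y^0$, and set

$$
Z(k_x)=\operatorname{Tr}\big[\rho_{(k_x,k_y^0)}V(k_x)\big]. \tag{3}
$$

The Uhlmann phase is $\arg Z$. If $Z$ has no zero, its winding number in $k_x$ is the Uhlmann number $n_{\rm U}$ [8]. For a pure state $Z=e^{i\Phi_{\rm B}}$, where $\Phi_{\rm B}$ is the Berry phase, and $n_{\rm U}$ is the Chern number.

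### B. Ramp protocol and its slow limit

We consider $H_{\mathbf k}=\mathbf d\cdot\boldsymbol\sigma$ with

$$
\mathbf d=\big(\operatorname{Re}f(\mathbf k),\ \operatorname{Im}f(\mathbf k),\ \mu(\mathbf k)+m(vt)\big),\qquad 0\le t\le t_f=s_f/v . \tag{4}
$$

Put $E=|\mathbf d|$ and $\mathbf n=\mathbf d/E$. The functions $f,\mu,m$ and the endpoint $s_f$ of the slow time $s=vt$ do not depend on $v$. We assume the following.

1. The functions are smooth, $f$ has finitely many zeros, $m'>0$, and the gap is open at $s=0$ and $s=s_f$.
2. At each gap closing $(\mathbf k_j,s_j)$, the derivative $Df(\mathbf k_j):\mathbb R^2\to\mathbb C$ is invertible and $\nabla\mu(\mathbf k_j)=0$.
3. The Dirac points $\mathbf k_j$ have distinct $k_x$ coordinates, and none lies on the base line $k_y=k_y^0$.

The condition $\nabla\mu=0$ holds whenever $\mu$ is invariant under a nontrivial rotation about $\mathbf k_j$, as in the QWZ and Haldane [17] models.

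Let $\nu_j=\operatorname{sgn}\det Df(\mathbf k_j)$. The lower-band Chern number is the degree of $\mathbf n$. Counting the preimages of $\hat{\mathbf z}$ shows that its final and initial values satisfy $n_{\rm C}^f-n_{\rm C}^i=\sum_j\nu_j$.

The state obeys the master equation of Refs. [5,6],

$$
\dot\rho=-i[H,\rho]+\gamma(\tilde\sigma\rho\tilde\sigma-\rho),\qquad\tilde\sigma=\mathbf n\cdot\boldsymbol\sigma ,
$$

with a constant rate $\gamma$. Equivalently,

$$
\dot{\mathbf r}=2\,\mathbf d\times\mathbf r-2\gamma\,[\mathbf r-(\mathbf n\cdot\mathbf r)\mathbf n]. \tag{5}
$$

The initial state is thermal: $\mathbf r=-b\,\mathbf n$ with $b(\mathbf k)=\tanh\beta E(\mathbf k,0)$. The ground state is the case $\beta=\infty$. We write $E_0=\min_{\mathbf k}E(\mathbf k,0)$.

For each Dirac point, let $T_j=(s_f-s_j)/v$ be the time since the crossing and $p_j=[1-b(\mathbf k_j)]/2$ the initial excitation probability. Define

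$$
\varepsilon_j=1-(1-2p_j)^2e^{-4\gamma T_j},\qquad P_j=v^{\,\varepsilon_j/4}. \tag{6}
$$

**Theorem.** *Fix $\gamma_{\max}<\infty$. As $v\to0$, the solution of Eq. (5) at time $t_f$ satisfies*

$$
Z(k_x)=e^{i\Phi_{\rm B}(k_x)}\prod_j e^{i\Omega_j(k_x)}\Big[1-P_j+P_j\,e^{i\Theta_j(k_x)}\Big]+o(1)+O(e^{-\beta E_0}), \tag{7}
$$

*uniformly in $k_x$, in $\gamma\in[0,\gamma_{\max}]$, and in $\beta\in(0,\infty]$. Here $\Phi_{\rm B}$ is the lower-band Berry phase of the final Hamiltonian. The function $\Omega_j$ is real, continuous, and periodic, and $e^{i\Theta_j}$ is a continuous phase with winding number $-\nu_j$. The $j$th factor equals $1$ outside a strip around $k_{j,x}$ whose width tends to zero.*

The functions $\Omega_j$ and $\Theta_j$ are given in Eq. (A19).

The mechanism is as follows. The ramp leaves a ring around $\mathbf k_j$ on which the two bands are equally populated, and on this ring $1-|\mathbf r|^2\simeq\varepsilon_j$. The dynamical phase changes across the ring by an amount of order $\ln(1/v)$. In a frame that follows this phase, Eq. (2) becomes a two-level Schrödinger equation in which momentum plays the role of time. It has an avoided crossing on the ring, with a relative gap $\sqrt{\varepsilon_j}$, and $P_j$ is the probability of passing it diabatically. Diabatic passage preserves the initial winding, whereas adiabatic passage gives the winding of the target.

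## III. Results

### A. Preparation for arbitrary Chern numbers

**Corollary 1.** *For every $\delta>0$ there are $v_0>0$ and $\beta_0<\infty$ with the following property. If $v<v_0$, $\beta>\beta_0$, $0\le\gamma\le\gamma_{\max}$, and $|1-2P_j|\ge\delta$ for all $j$, then $Z$ has no zero and*

$$
n_{\rm U}=n_{\rm C}^i+\sum_{j:\ P_j<1/2}\nu_j . \tag{8}
$$

*Proof.* The bracket in Eq. (7) has modulus at least $|1-2P_j|$. Its winding number is $0$ for $P_j<1/2$ and $-\nu_j$ for $P_j>1/2$. The factor $e^{i\Omega_j}$ does not wind, and the strips are disjoint for small $v$. Once the error terms are smaller than $\delta$, we obtain $n_{\rm U}=n_{\rm C}^f-\sum_{P_j>1/2}\nu_j$, which is Eq. (8). ∎

The holonomy matrix $\rho V$ has trace $Z$ and determinant $o(1)+O(e^{-2\beta E_0})$. Its larger eigenvalue is thus close to $Z$, and the spectral index of Huang and Arovas [9] takes the same value (8).

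For any fixed $\gamma>0$, every $P_j$ tends to zero, so $n_{\rm U}=n_{\rm C}^f$ for all sufficiently slow ramps. This proves the statement of Ref. [6] for the whole class (4). For example, replacing $k_x$ by $Nk_x$ in the QWZ model gives a ramp from $n_{\rm U}=0$ to $n_{\rm U}=N$.

### B. Noise-induced transition

The QWZ model has $f=\sin k_x+i\sin k_y$ and $\mu=\cos k_x+\cos k_y$. Take a ramp with $m(0)<-2<m(s_f)<0$, such as the exponential ramp of Ref. [6], and let $k_y^0=-\pi$. The only crossing is at $\mathbf k=0$, with $\nu=1$.

**Corollary 2.** *Fix $\delta\in(0,1)$. For $v$ small enough and $\beta$ large enough,*

$$
n_{\rm U}=\begin{cases}1,&(\gamma T+p)\log_2(1/v)\ge1+\delta,\\[2pt]0,&(\gamma T+p)\log_2(1/v)\le1-\delta.\end{cases} \tag{9}
$$

*Proof.* We have $P=2^{-(\varepsilon/4)\log_2(1/v)}$. The quantity $\varepsilon$ increases with $\gamma T$ and with $p$. It is at most $4(\gamma T+p)$, and it is asymptotic to this bound as $\gamma T+p\to0$. In each case $P$ therefore stays a fixed distance from $1/2$, on the side required by Corollary 1. ∎

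Setting $p=0$ gives Eq. (1). The surviving fraction of the coherence at the threshold is $e^{-2\gamma_cT}$, which tends to **one**. Equation (7) also describes the approach to the transition:

$$
\min_{k_x}|Z|=\big|1-2v^{\varepsilon/4}\big|+o(1)+O(e^{-\beta E_0}).
$$

Reference [6] reports a numerical critical rate of $0.024$ for $v=0.2$ and $t_f=25$, with the crossing at $t=5\ln3$. For these values the leading term of Eq. (1) is $0.022$. This velocity is far from the asymptotic regime, so the closeness of the two numbers may be partly accidental.

### C. Several Dirac points

Each Dirac point has its own threshold, so $n_{\rm U}$ can be a staircase in $\gamma$. Consider the Haldane model,

$$
f=1+e^{ik_x}+e^{ik_y},\qquad \mu=t_2\,[\sin k_x-\sin k_y+\sin(k_y-k_x)],\qquad t_2\neq0 .
$$

Its Dirac points $\pm(2\pi/3,-2\pi/3)$ satisfy our assumptions and have opposite $\nu_j$. Ramp the ground state through both, so that $T_1>T_2$ and the initial and final Hamiltonians are trivial. Equation (8) then gives $n_{\rm U}=\nu_1=\pm1$ in the window

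$$
\frac{1+\delta}{T_1}\le\gamma\log_2(1/v)\le\frac{1-\delta}{T_2}.
$$

Weak noise can thus produce a nonzero Uhlmann number that records an intermediate phase of the ramp.

### D. Preparation without noise

Set $\gamma=0$ and fix a sufficiently large but finite $\beta$. Then $\varepsilon_j=4p_j(1-p_j)>0$, so $P_j\to0$ as $v\to0$. By Corollary 1, **a purely unitary slow ramp of a low-temperature trivial state gives $n_{\rm U}=n_{\rm C}^f$.** The price is a long ramp, since Eq. (9) requires $\log_2(1/v)\gtrsim1/p$.

This does not contradict the conservation of the Chern number. Equation (5) gives $\partial_t|\mathbf r|^2\ge-4\gamma|\mathbf r|^2$, and hence $|\mathbf r|\ge b\,e^{-2\gamma t}>0$. Since $\mathbf r$ is continuous in $(\mathbf k,t)$, the Chern number of the dominant eigenvector of $\rho_{\mathbf k}$ remains $n_{\rm C}^i$ at every finite time, for every $\gamma$.

## IV. Discussion

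We have found the slow-ramp limit of the Uhlmann phase from zero to strong dephasing. Each Dirac point is governed by the single number $v^{\varepsilon_j/4}$, in which noise and temperature enter on the same footing. Complete suppression of coherence is sufficient for reaching the target Uhlmann number, but a loss of purity of order $1/\ln(1/v)$ is already enough.

The result also limits what a nonzero Uhlmann number certifies. By Duhamel's formula, the solutions of Eq. (5) with and without noise differ by at most $2\gamma t_f$. At $\gamma=2\gamma_c$ and zero temperature, the QWZ state therefore has $n_{\rm U}=1$ while lying within $O(1/\ln(1/v))$ of a trivial pure state at every momentum. This adds a dynamical example to the cautions of Budich and Diehl [18] about Uhlmann winding numbers.

Our analysis treats momentum as continuous and gives no rate for the $o(1)$ term in Eq. (1). It does not cover more than two bands, or crossings with $\nabla\mu\ne0$, where the dynamical phase varies faster.

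## Appendix A: Analytical derivation of the Uhlmann phase for slow ramps

Throughout, $L=\ln(1/v)$ and $Q=v^{-1/24}$. The constants $C$ and those implied by $O(\cdot)$ depend only on the model, the ramp, the base line, and $\gamma_{\max}$.

### 1. Adiabatic error and length of the momentum loops

Write $f=\Delta e^{i\varphi}$ and $M=\mu+m(vt)$. Let $D(\mathbf k)$ be the distance to the set of Dirac points $\mathbf k_j$, capped at $1$. Assumptions 1 and 2 give

$$
E\ge(D+|M|)/C,\qquad \Delta+|\nabla\mu|\le CD,\qquad v/C\le\dot M\le Cv,\qquad|\ddot M|\le Cv^2 .
$$

Using $M$ as the integration variable, we find

$$
\int\frac{dt}{E}\le\frac{C(1+|\ln D|)}{v},\qquad\int\frac{dt}{E^{n}}\le\frac{CD^{1-n}}{v}\quad(n=2,3,4). \tag{A1}
$$

Equation (5) is linear, so we may take $b=1$ and multiply by $b(\mathbf k)$ at the end. The gradient of $b$ is bounded uniformly in $\beta$.

For $\Delta>0$, let $\vartheta$ be the polar angle of $\mathbf n$. It is monotone in time, with $\dot\vartheta=-\Delta\dot M/E^2$. Put $z=\mathbf r\cdot\mathbf n$ and $c=\mathbf r\cdot(\mathbf e_\vartheta+i\mathbf e_\varphi)$. Then

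$$
\dot c=\Gamma c-\dot\vartheta z,\qquad\dot z=\dot\vartheta\operatorname{Re}c,\qquad\Gamma=2iE-2\gamma, \tag{A2}
$$

with $(c,z)=(0,-1)$ initially. The propagators of Eqs. (5) and (A2) are contractions.

Integrate $c(t)=-\int_0^t e^{\int_{t'}^t\Gamma}\,\dot\vartheta z\,dt'$ by parts, using $|\Gamma|\ge2E$ and $|\dot z|\le|\dot\vartheta|$. The boundary terms are $O(v\Delta/D^3)$, and the remaining integrand is $O(v^2\Delta/E^4)$. Since $\int|\dot\vartheta|\,dt\le\pi$, Eq. (A1) gives, at all times and for every $\gamma$,

$$
|c|+|z+1|\le Cv\Delta/D^3\le Cv/D^2 . \tag{A3}
$$

Next differentiate Eq. (A2) in $\mathbf k$. We have $|\nabla E|\le CD/E$ and $|\nabla\dot\vartheta|\le Cv/E^2$, while $\gamma$ does not depend on $\mathbf k$. Duhamel's formula yields

$$
|\nabla(c,z)|\le C\int\Big(\frac DE\,\frac v{D^2}+\frac v{E^2}\Big)dt\le\frac{C(1+|\ln D|)}{D}.
$$

The momentum dependence of the frame at $t_f$ adds at most $|\nabla\vartheta|+|\nabla\varphi|(|c|+\sin\vartheta)\le C/D$ to $|\nabla\mathbf r|$. To see this, use $\Delta\ge D/C$ near the points $\mathbf k_j$, and $|c|\le C\Delta$ elsewhere.

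Differentiating Eq. (5) directly, with $|\nabla\mathbf n|\le C/E$, gives the second bound $|\nabla\mathbf r|\le C(1+|\ln D|)/v$. Together they show that $|\nabla\mathbf r|\le C(1+|\ln D|)/(D+v)$. Hence, on every loop at time $t_f$,

$$
\oint|\partial_{k_y}\mathbf r|\,dk_y\le CL^2 . \tag{A4}
$$

The vector $\mathbf r$ is also continuous at $\mathbf k_j$, because the generator in Eq. (5) is bounded and is discontinuous there at only one instant.

### 2. The state near a Dirac point

Fix $j$ and drop the index where possible. Set

$$
\lambda=v\,m'(s_j),\qquad\tau=\sqrt\lambda\,(t-s_j/v),\qquad q=\frac{Df(\mathbf k_j)(\mathbf k-\mathbf k_j)}{\sqrt\lambda},\qquad u=|q|^2 .
$$

Write $q=e^{i\theta}(x+i\nu y)$. The constant $\theta$ can be chosen so that $x$ is a positive multiple of $k_x-k_{j,x}$ and $y$ increases with $k_y$.

We call $|x|,|y|\le Q$ the *box* of $\mathbf k_j$. Outside all boxes $D\ge\sqrt v\,Q/C$, so Eq. (A3) gives

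$$
\mathbf r(t_f)=-b\,\mathbf n(t_f)+O(Q^{-2}). \tag{A5}
$$

Inside the box we use the Landau–Zener solution, including its phase [19,20], in the following form. Suppose $d\mathbf r/d\tau=2(\operatorname{Re}q,\operatorname{Im}q,\tau)\times\mathbf r$ and $\mathbf r\to\hat{\mathbf z}$ as $\tau\to-\infty$. Then, as $\tau\to+\infty$,

$$
r_z\to w:=2e^{-\pi u}-1,\qquad(r_x+ir_y)\,e^{-i(\tau^2+u\ln\tau)}\to\sqrt{1-w^2}\;e^{i[\arg q+\psi(u)]}. \tag{A6}
$$

Here $\psi(u)=\frac u2\ln2-\arg\Gamma(1+\frac{iu}2)-\frac{3\pi}4$, with $\Gamma(\cdot)$ the gamma function. We need only that $\psi$ is smooth and $\psi'=O(\ln(2+u))$.

**Lemma 1.** *In the box, at time $t_f$, the following hold.*

*(a) If $\gamma\ge v^{3/4}$, then $\mathbf r=r_z\hat{\mathbf z}+O(Q^{-2})$.*

*(b) If $\gamma\le v^{3/4}$, then $\mathbf r=\mathbf r^0+O(Q^{-2})$, where*

$$
\mathbf r^0=(a\cos\Xi,\ a\sin\Xi,\ bw),\qquad a=b\,e^{-2\gamma T}\sqrt{1-w^2}, \tag{A7}
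$$

$$
\Xi=\chi+\tfrac12Lu+\Psi,\qquad\Psi=\arg q+F(q). \tag{A8}
$$

*Here $b=b(\mathbf k_j)$ and $\chi$ does not depend on $q$. The smooth function $F$ does not depend on $v,\gamma,\beta$, and satisfies $|\nabla F|\le C(1+|q|)^2$.*

*Proof.* (a) On a final interval of slow time of fixed length $s_0$, we have $E\ge1/C$ and $|\dot\vartheta|\le Cv$. Equation (A2) gives $|c(t_f)|\le e^{-2\gamma s_0/v}+Cv/\gamma=O(v^{1/4})$. In the box, $\mathbf n(t_f)=\hat{\mathbf z}+O(\sqrt v\,Q)$.

(b) Split the evolution at $\tau=\pm\tau_1$, where $\tau_1=Q^3$.

*Before $-\tau_1$.* On each of the two outer intervals $\Delta/|M|\le CQ/\tau_1$. Thus $\mathbf n$ stays within $O(Q^{-2})$ of a pole, and $\int|\dot\vartheta|\,dt=O(Q^{-2})$. Dropping the $\dot\vartheta$ terms in Eq. (A2) on these intervals costs $O(Q^{-2})$. In particular, $\mathbf r=\hat{\mathbf z}+O(Q^{-2})$ at $-\tau_1$.

The same argument applies to the Landau–Zener problem. Together with $2\sqrt{\tau^2+u}=2\tau+u/\tau+O(u^2/\tau^3)$, it shows that the limits in that problem are attained at $\mp\tau_1$ up to $O(Q^{-2})$.

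*Between $-\tau_1$ and $\tau_1$.* In the variable $\tau$, the generator of Eq. (5) differs from the Landau–Zener generator by $O(\sqrt v\,\tau_1^2+\gamma/\sqrt v)$. The accumulated error is $O(\sqrt v\,\tau_1^3+v^{1/4}\tau_1)=O(Q^{-3})$.

*After $\tau_1$.* Up to $O(Q^{-2})$, the component $r_z$ is constant and $r_x+ir_y$ is multiplied by $e^{-2\gamma T}e^{2i\int E\,dt}$. Expand

$$
2E=2M+\Delta^2/M+O(\Delta^4/M^3).
$$

The last term integrates to $O(Q^4/\tau_1^2)=O(Q^{-2})$.

Since $\nabla\mu(\mathbf k_j)=0$, we have $\mu(\mathbf k)-\mu(\mathbf k_j)=O(vQ^2)$. By Taylor's theorem, the first term integrates to a $q$-independent constant plus a $v$-independent quadratic form in $q$, with error $O(\sqrt v\,Q^2\tau_1)$.

For the second term, $\Delta^2=\lambda u+O(v^{3/2}Q^3)$, and replacing $M$ by $m(vt)-m(s_j)$ costs $O(\sqrt v\,Q)$. With $s_1=s_j+v\tau_1/\sqrt\lambda$,

$$
\frac\lambda v\int_{s_1}^{s_f}\frac{ds}{m(s)-m(s_j)}=\tfrac12L-\ln\tau_1+C_j+O(\sqrt v\,\tau_1),
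$$

where $C_j$ does not depend on $v$. The second term therefore contributes $u(\frac12L-\ln\tau_1+C_j)+O(Q^{-2})$.

The term $u\ln\tau_1$ cancels against Eq. (A6). This gives Eq. (A8), with $F$ equal to $\psi(u)+C_ju$ plus the quadratic form. Finally, $b(\mathbf k)=b(\mathbf k_j)+O(\sqrt v\,Q)$. ∎

Differentiating Eq. (A7) shows that $\mathbf r^0$ has length $O(L)$ on every line of constant $x$.

### 3. Stability of the Uhlmann transport

The connection in Eq. (2) is not Lipschitz at pure states. The following elementary estimate, of the kind used in Young integration, is sufficient.

**Lemma 2.** *Let two absolutely continuous paths in the closed Bloch ball have lengths $\ell,\ell_0$ and satisfy $\sup|\mathbf r-\mathbf r_0|\le\delta\le1$. Their transports obey*

$$
\|V-V_0\|\le C\sqrt\delta\,(1+\ell+\ell_0).
$$

*Proof.* Put $\mathbf g=\mathbf r/(1+h)$ and $\mathbf g_\delta=\mathbf r/(1+\sqrt{h^2+\delta})$. Then $|\mathbf g-\mathbf g_\delta|\le\sqrt\delta$, and $\mathbf g_\delta$ has Lipschitz constant at most $2/\sqrt\delta$. Consequently,

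$$
\mathbf g(\mathbf r)\times\mathbf r'-\mathbf g(\mathbf r_0)\times\mathbf r_0'=\mathbf g_\delta(\mathbf r_0)\times(\mathbf r-\mathbf r_0)'+O\big(\sqrt\delta\,(|\mathbf r'|+|\mathbf r_0'|)\big).
$$

Insert this into $V_0^{-1}V-1=\int V_0^{-1}(\mathcal A-\mathcal A_0)V$, where $\mathcal A,\mathcal A_0$ are the generators in Eq. (2). Integrate the first term by parts. The boundary terms are $O(\delta)$. The derivatives of $V$, $V_0$, and $\mathbf g_\delta(\mathbf r_0)$ contribute $O(\delta(\ell+\ell_0)+\sqrt\delta\,\ell_0)$. ∎

By Eq. (A4), we may replace the exact state by the approximations in Eq. (A5) and Lemma 1 at a cost $O(L^2/Q)=o(1)$. Lemma 2 also shows that $Z$ is continuous, so it suffices to treat lines with $x\ne0$.

### 4. Transport in a comoving frame

Consider a path $\mathbf r=(a\cos\Xi,a\sin\Xi,z)$ with $h>0$. Define angles $A$, $\xi$, and $\alpha$ by

$$
a=\sin A,\qquad z=\cos A\sin\xi,\qquad h=\cos A\cos\xi,\qquad\tan\frac\alpha2=\tan\frac A2\tan\frac\xi2 ,
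$$

with $0\le A<\pi/2$ and $|\xi|<\pi/2$. Substituting $V=e^{-i\Xi\sigma_z/2}\tilde V$ in Eq. (2) gives

$$
\tilde V'=\frac i2\Big[\Xi'\,\mathbf B\cdot\boldsymbol\sigma-\frac{za'-az'}{1+h}\,\sigma_y\Big]\tilde V,
$$

$$
\mathbf B=h\hat{\mathbf z}+\frac{z\,(a,0,z)}{1+h}=\cos A\,(\sin\alpha,0,\cos\alpha).
$$

Direct differentiation shows that

$$
\alpha'=\frac{A'\sin\xi+a\xi'}{1+h},\qquad za'-az'=A'\sin\xi-ha\xi' .
$$

Setting $\tilde V=e^{-i\alpha\sigma_y/2}W$, we obtain the exact equation

$$
W'=\frac i2\Big[\Xi'\sqrt{1-a^2}\,\sigma_z+a\,\xi'\,\sigma_y\Big]W . \tag{A9}
$$

Now take the path (A7). If $\varepsilon=0$, we first multiply $a$ by $1-v$. This changes the path by $O(v)$ and the final formulas by $o(1)$, so we may assume $\varepsilon>0$. Then

$$
1-a^2=\varepsilon+(1-\varepsilon)w^2,\qquad h^2=\varepsilon(1-w^2)+(1-b^2)w^2, \tag{A10}
$$

$$
\sin\xi=\frac{bw}{\sqrt{1-a^2}},\qquad\frac{d\xi}{dw}=\frac{b\,\varepsilon}{h\,(1-a^2)},\qquad\frac{dw}{du}=-\pi(1+w). \tag{A11}
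$$

In particular, $\xi$ is monotone in $u$, with total variation at most $\pi$.

### 5. Landau–Zener transition in momentum space

Let $G(u)\in SU(2)$ solve the radial part of Eq. (A9),

$$
\partial_uG=\frac i2\big[\omega\,\sigma_z+a\,\partial_u\xi\;\sigma_y\big]G,\qquad\omega=\tfrac12L\sqrt{1-a^2}, \tag{A12}
$$

and put $S_l=G^{-1}\sigma_lG$ for $l=x,y,z$. Then

$$
\partial_uS_z=a\,\partial_u\xi\;S_x,\qquad\partial_uS_y=-\omega S_x . \tag{A13}
$$

Since $a\le2e^{-\pi u/2}$, the matrix $S_z$ converges as $u\to\infty$. We choose the constant right factor of $G$ so that the limit is $\sigma_z$. Then

$$
\|S_z(u)-\sigma_z\|\le2\pi e^{-\pi u/2}. \tag{A14}
$$

Let $\Sigma=S_z(0)$. The ring $w=0$ lies at $u_*=(\ln2)/\pi$.

**Lemma 3.** *For every $\delta>0$, as $v\to0$ and uniformly in $b$ and $\varepsilon$,*

$$
S_z(u)=\begin{cases}\sigma_z+o(1),&u\ge u_*+\delta,\\\Sigma+o(1),&u\le u_*-\delta,\end{cases}\qquad\tfrac12\operatorname{Tr}(\sigma_z\Sigma)=1-2P+o(1), \tag{A15}
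$$

*where $P=e^{-L\varepsilon/4}=v^{\varepsilon/4}$.*

*Proof.* Every parameter sequence has a subsequence along which $L\varepsilon/4\to K\in[0,\infty]$. It suffices to treat such subsequences.

*Case $K=\infty$.* By Eq. (A13), $\partial_uS_z=\kappa\,\partial_uS_y$ with $\kappa=-a\,\partial_u\xi/\omega$. Equation (A11) gives

$$
\kappa=\frac{2\pi b}{L\varepsilon}\,(1+w)\cdot\frac{\sqrt\varepsilon\,a}{h}\cdot\Big(\frac{\varepsilon}{1-a^2}\Big)^{3/2}.
$$

By Eq. (A10), each of the three $w$-dependent factors lies in $[0,2]$ and is monotone on either side of $w=0$. The supremum and the total variation of $\kappa$ are therefore $O(1/(L\varepsilon))$. Integration by parts gives $S_z(u)=\sigma_z+O(1/(L\varepsilon))$ for all $u$. Since $P\to0$, Eq. (A15) follows.

*Case $K<\infty$.* Now $\varepsilon\to0$, and $b\to1$ because $1-b^2\le\varepsilon$. Put $w=\sqrt\varepsilon\,\zeta$. On any interval $|\zeta|\le R$ we have $a\to1$ and $\xi\to\arctan\zeta$ in $C^1$. Equation (A12) converges there to

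$$
\partial_\zeta G=\frac i2\Big[-\frac{2K}\pi\sqrt{1+\zeta^2}\,\sigma_z+\frac{\sigma_y}{1+\zeta^2}\Big]G . \tag{A16}
$$

This is the Schrödinger equation for the Hamiltonian $(K/\pi)(\sigma_z+\zeta\sigma_x)$, written in its instantaneous eigenbasis. Its transition probability from $\zeta=-\infty$ to $+\infty$ is $e^{-K}$ by the Landau–Zener formula [19]. For $K=0$ this follows by direct integration.

Outside $|\zeta|\le R$, Eq. (A13) bounds the total change of $S_z$ by the remaining variation of $\xi$. That variation is at most $\pi-2\arctan R+o(1)$. The interval $|\zeta|\le R$ shrinks to $u_*$ as $v\to0$. Taking $v\to0$ and then $R\to\infty$ proves Eq. (A15). ∎

### 6. Uhlmann phase and its winding

**Transport across a box.** First let $\gamma\le v^{3/4}$. On a line of constant $x$, write $W=G(u(y))\,Y(y)$. Equations (A8), (A9), and (A12) give

$$
\partial_yY=\frac i2\sqrt{1-a^2}\;\partial_y\Psi\;S_z(u)\,Y . \tag{A17}
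$$

We claim that $S_z$ can be replaced by $\sigma_z$ for $u>u_*$ and by $\Sigma$ for $u<u_*$, with an error $o(1)$ uniform in $x$. The error is bounded by the integral of the difference against

$$
|d\Psi|\le|d\arg q|+C(1+|q|)^2dy ,
$$

where $|d\arg q|$ has total mass at most $\pi$. The annulus $|u-u_*|<\delta$ contributes $O(\sqrt\delta)$. The rest contributes $o(1)$, by Lemma 3 and the tail bound (A14). Letting $\delta\to0$ proves the claim.

The propagator of Eq. (A17) from $y=-Q$ to $y=Q$ is therefore

$$
e^{i\theta_2\sigma_z/2}\,e^{i\Theta\Sigma/2}\,e^{i\theta_1\sigma_z/2}+o(1). \tag{A18}
$$

Here $\theta_1$, $\Theta$, and $\theta_2$ are the integrals of $\sqrt{1-a^2}\,d\Psi$ before, inside, and after the disk $u<u_*$. If the line misses the disk, then $\Theta=0$. We define

$$
\Theta(x)=\int_{u<u_*}\sqrt{1-a^2}\;d\Psi,\qquad\Omega(x)=\frac12\int_{-Q}^{Q}\big(1-\sqrt{1-a^2}\big)\,\partial_y\Psi\,dy . \tag{A19}
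$$

The two ends of the line have the same value of $u\ge Q^2$. There $\alpha=o(1)$, and $G$ is diagonal up to $o(1)$ by Eq. (A14). The term $Lu/2$ drops out of the total change of $\Xi$, which is thus $\int d\Psi$. Undoing the frame rotations and using $\langle\downarrow|\Sigma|\downarrow\rangle=-(1-2P)+o(1)$, we find

$$
\begin{aligned}
\langle\downarrow|V_{\rm box}|\downarrow\rangle&=e^{\frac i2(\int d\Psi-\theta_1-\theta_2)}\Big[\cos\frac\Theta2-i(1-2P)\sin\frac\Theta2\Big]+o(1)\\
&=e^{i\Omega}\big[1-P+Pe^{i\Theta}\big]+o(1).
\end{aligned} \tag{A20}
$$

Now let $\gamma\ge v^{3/4}$. The path $r_z\hat{\mathbf z}$ of Lemma 1(a) has zero connection and length $O(L^2)$. Lemma 2 gives $V_{\rm box}=1+o(1)$. In this regime $e^{-2\gamma T}\to0$, so $P\to0$ and $\Omega\to0$. Equation (A20) therefore holds for all $\gamma\in[0,\gamma_{\max}]$.

**Transport around the loop.** Outside the boxes, Eq. (A5) and Lemma 2 allow us to use the path $-b\,\mathbf n$. Its connection is $1-\sqrt{1-b^2}$ times that of the pure ground state, and $\sqrt{1-b^2}\le2e^{-\beta E_0}$. Up to $o(1)+O(e^{-\beta E_0})$, the transport there is Berry transport of the final ground state, and $\rho$ at the base point is the ground-state projector.

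By assumption 3, a loop meets at most one box. The box has diameter $O(\sqrt v\,Q)$ in momentum, and the final ground state in it is $|\downarrow\rangle+o(1)$ up to a phase. Hence $Z$ equals $e^{i\Phi_{\rm B}}$ times the matrix element (A20), with the stated errors. On a loop that meets no box, this factor is absent. This proves Eq. (7).

**Windings.** We have $1-\sqrt{1-a^2}\le a^2\le4\pi u\,e^{-\pi u}$. This removes the singularity of $d\arg q$ at the origin, so $\Omega$ is continuous. It also shows that $\Omega=o(1)$ at $x=\pm Q$. After a change of size $o(1)$, $\Omega$ extends by zero to a continuous periodic function of $k_x$.

The function $\Theta$ vanishes for $|x|\ge\sqrt{u_*}$ and is continuous for $x\neq0$. The contribution of $dF$ to it is continuous at $x=0$ as well. The remaining contribution comes from

$$
d\arg q=\frac{\nu\,x\,dy}{x^2+y^2}.
$$

Since $a=0$ at $q=0$, it tends to $\pm\nu\pi$ as $x\to0^\pm$. Thus $\Theta$ jumps by $2\pi\nu$ at $x=0$. It starts and ends at zero, so its continuous variation totals $-2\pi\nu$. The phase $e^{i\Theta}$ is therefore continuous and has winding number $-\nu$. This completes the proof of the theorem. ∎
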